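\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\a{\alpha}   \def\g{\gamma}   \def\d{\delta}   \def\De{\Delta}
\def\la{\lambda} \def\t{\theta}   \def\z{\zeta}    \def\vp{\varphi}
\def\D{{\mathbb D}} \def\Z{{\mathbb Z}}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}{\sc Corollary}

\begin{document}
\title[Derivatives of Blaschke products: a short proof]{A short proof of the Aleman--Vukoti\'c estimates for derivatives of Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleman and Vukoti\'c compared the norm of the derivative of a Blaschke product, in a Bergman space with a normal weight, with a sum over its zeros. We obtain their upper and lower estimates, including the logarithmic limit cases, from a single elementary integral. The lower estimate comes from Parseval's identity, applied at one zero at a time, and requires neither Green potentials nor a reverse Schwarz--Pick inequality. We also determine when Carleson's condition on the zeros can be weakened to uniform discreteness.
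\end{abstract}
\maketitle

\section*{Introduction}

The integrability of the derivative of a Blaschke product $B$ has been related to the position of its zeros $(z_n)$ in many papers, among them those of Rudin \cite{R}, Protas \cite{Pr1}, and Ahern and Clark \cite{AC}. For the standard weighted Bergman spaces, Kim \cite{Ki} gave a sufficient condition in terms of the moduli $|z_n|$, and Gluchoff \cite{Gl} proved a converse for interpolating Blaschke products. Aleman and Vukoti\'c \cite[Theorem~2]{AV} extended both results to the normal weights $w$ of Shields and Williams \cite{SW}. Their theorem compares
\[
 \|B'\|_{p,w}^p=\int_\D |B'|^p\,w\,dA
 \qquad\text{with}\qquad
 \sum_n (1-|z_n|)^{2-p}\,w(|z_n|),
\]
where $dA$ is normalized area measure on the unit disk $\D$. For a suitable range of weights the sum dominates the integral, and the reverse holds for separated zeros. At the end of that range a logarithm appears.

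Two notions of separation are involved. Put $\vp_\la(z)=(\la-z)/(1-\overline\la z)$ and $\rho(z,\la)=|\vp_\la(z)|$, and let $0<\d\le 1$. A sequence is \emph{uniformly discrete} with constant $\d$ if $\rho(z_k,z_n)\ge\d$ for $k\ne n$. It satisfies \emph{Carleson's condition} if, more strongly,
\begin{equation}\label{carleson}
 \prod_{k\ne n}\rho(z_k,z_n)\ge\d\quad\text{for all } n.
\end{equation}
Separation is defined by \eqref{carleson} in \cite{AV} (we refer throughout to the arXiv text), but the theorem is commonly quoted for uniformly discrete zeros, as in \cite{Pr2}. We treat both versions.

The proof in \cite{AV} rests on estimates for two families of integrals, one of them a Green potential. The lower bound is obtained from Green's formula for a power of $1-|B|^2$, followed for $p>2$ by an absorption argument. P\'erez-Gonz\'alez, R\"atty\"a, and Reijonen \cite{PRR} later extended the comparison to doubling weights; see also \cite{RS}. The shortest derivation of the lower bound known to us is that of Protas \cite[Theorem~1]{Pr2}, for standard weights. It invokes Ahern's theorem \cite{A} that $|B'|$ may be replaced in the norm by $(1-|B|)/(1-|z|)$. For general weights this reverse Schwarz--Pick inequality is due to P\'erez-Gonz\'alez and R\"atty\"a \cite{PR}, who approach it through the boundedness of a radial averaging operator. It fails for the limit weight $(1-|z|)^{p-1}$, as $B(z)=z^n$ shows.

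The purpose of this note is to show that these tools can be left out. With $K=1-\rho^2$, the classical proof of the upper bound dominates $(1-|z|^2)^p|B'(z)|^p$ by a sum of kernels $K(z,z_n)^q$. We observe that the same function, integrated against any one such kernel with respect to the invariant measure, is bounded below by a constant. The lower bound then follows by summing over the zeros and using the same integral estimate as for the upper bound.

The ingredients are familiar. We claim no novelty for the upper bound: for $p\le1$ it is the argument of \cite{AV} and its predecessors, and changing the exponent by the Schwarz--Pick lemma is a standard device (see \cite{PRR,RS}). Our use of Parseval's identity is a form of the Littlewood--Paley formula for the Garsia norm \cite[Chapter~VI]{G}. The passage from $p=2$ to other exponents by the inequalities of Schwarz--Pick and H\"older also occurs in \cite{AV}. The saving comes from making this passage at a single zero, before the weight enters, where the second factor in H\"older's inequality is an explicit constant.

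Section~\ref{sec-normal} contains the integral estimate and Section~\ref{sec-main} the theorem with its complete proof. Section~\ref{sec-discrete} is a supplement. It settles the two cases in which Section~\ref{sec-main} uses Carleson's condition rather than uniform discreteness.

\section{Normal weights}\label{sec-normal}

A weight will be a measurable function $w\colon[0,1)\to(0,\infty)$ such that $w$ and $1/w$ are bounded on compact subintervals, and we write $w(z)=w(|z|)$. It is \emph{normal} if, for some real $a$ and $b$ and for $r$ close to $1$,
\[
 \frac{w(r)}{(1-r)^a}\nearrow\infty,\qquad \frac{w(r)}{(1-r)^b}\searrow 0 .
\]
The infimum of such $a$ is denoted by $a_w$ and the supremum of such $b$ by $b_w$, so that $b_w\le a_w$. The limit cases involve the following condition from \cite{AV}:
\begin{itemize}
\item[(*)] for some $\a\in(0,1)$, the function $w(r)(1-r)^{-a_w}\log^\a\frac1{1-r}$ is increasing for $r$ close to $1$.
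\end{itemize}
We put $\ell(z)=\log\frac{e}{1-|z|}$. The letters $c$ and $C$ stand for positive constants that depend only on the weight, the exponents, and $\d$.

Let $v$ be a normal weight, $b<b_v$, and $a>a_v$. With $t=1-|z|$ and $s=1-|\la|$, the definition gives, for all $z,\la\in\D$,
\begin{equation}\label{normal}
 \frac{v(z)}{v(\la)}\le C\Big(\frac ts\Big)^{b}\quad (t\le s),
 \qquad
 \frac{v(z)}{v(\la)}\le C\Big(\frac ts\Big)^{a}\quad (t\ge s).
\end{equation}
If $v$ satisfies (*), then also
\begin{equation}\label{normal-lim}
 \frac{v(z)}{v(\la)}\le C\Big(\frac ts\Big)^{a_v}
 \Big(\frac{\ell(\la)}{\ell(z)}\Big)^{\a}\quad (t\ge s).
\end{equation}

We will use the M\"obius invariant measure $d\tau=(1-|z|^2)^{-2}dA$ and the symmetric kernel
\[
 K(z,\la)=1-|\vp_\la(z)|^2=\frac{(1-|z|^2)(1-|\la|^2)}{|1-\overline\la z|^2}.
\]
The following estimate is of a well-known type; compare \cite{SW} and \cite[Proposition~1]{AV}.

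\begin{lem}\label{lem-kernel}
Let $v$ be normal and $1-q<b_v\le a_v<q$. Let $(z_n)$ be uniformly discrete with constant $\d$. Then, for all $\la\in\D$,
\[
 \int_\D K(z,\la)^q\,v(z)\,d\tau(z)\le C\,v(\la),
 \qquad
 \sum_n K(z_n,\la)^q\,v(z_n)\le C\,v(\la).
\]
If $1-q<b_v\le a_v=q$ and $v$ satisfies {\rm(*)}, both estimates hold with $v(\la)\ell(\la)$ on the right.
\end{lem}

\begin{proof}
The hypotheses force $q>1/2$. We may take $\la=1-s\ge0$. For $z=(1-t)e^{ix}$ with $|x|\le\pi$ we have $|1-\la z|\ge c\,(s+t+|x|)$, and hence $\int_{-\pi}^{\pi}K^q\,dx\le C(st)^q(s+t)^{1-2q}$. Therefore
\[
 \int_\D K^q\,v\,d\tau\le
 C\int_0^s\Big(\frac ts\Big)^{q-1}v(1-t)\,\frac{dt}t
 +C\int_s^1\Big(\frac st\Big)^{q}v(1-t)\,\frac{dt}t .
\]
By \eqref{normal}, with $b>1-q$ and $a<q$, each term is at most $Cv(\la)$. If $a_v=q$, the first term is treated in the same way, and \eqref{normal-lim} bounds the second by
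\[
 C\,v(\la)\,\ell(\la)^\a\int_s^1\frac{dt}{t\log^\a(e/t)}
 \le \frac{C}{1-\a}\,v(\la)\,\ell(\la).
\]

The sum is at most a constant times the integral. Indeed, the disks $\De_n=\{z\colon\rho(z,z_n)<\d/2\}$ are disjoint and all have the same $\tau$-measure. On $\De_n$ the quantities $1-|z|$ and $|1-\overline\la z|$ are comparable to their values at $z_n$, with absolute constants, and by \eqref{normal} $v(z)$ is comparable to $v(z_n)$.
\end{proof}

\section{Main results}\label{sec-main}

For $f$ analytic in $\D$, write $Df(z)=(1-|z|^2)|f'(z)|$. Then
\[
 D\vp_\la=K(\cdot,\la),\qquad D(f\circ\vp_\la)=(Df)\circ\vp_\la,
\]
and $Df\le1$ whenever $|f|\le1$, by the Schwarz--Pick lemma. The lower estimates of this section all come from the next observation, which involves no weight.

\begin{lem}\label{lem-inner}
Let $p,q>0$, let $\t$ be an inner function, and let $|\t(\la)|\le1/2$. Then
\[
 \int_\D (D\t)^p\,K(\cdot,\la)^q\,d\tau\ge c
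\]
in each of the following cases:
\[
 {\rm(a)}\ \ p\le2,\ q\le1;\qquad
 {\rm(b)}\ \ p>2,\ q<1;\qquad
 {\rm(c)}\ \ D\t(\la)\ge\d .
\]
\end{lem}

\begin{proof}
Replacing $\t$ by $\t\circ\vp_\la$, we may assume that $\la=0$, so that $K=1-|z|^2$. The Taylor coefficients $c_k$ of $\t$ satisfy $\sum|c_k|^2=1$ and $|c_0|\le1/2$. By Parseval's identity,
\[
 \int_\D (D\t)^2K\,d\tau=\int_\D|\t'|^2(1-|z|^2)\,dA
 =\sum_{k\ge1}\frac{k}{k+1}\,|c_k|^2\ge\frac38 .
\]
This proves (a), because $D\t\le1$ and $K\le1$. In case (b), H\"older's inequality gives
\[
 \frac38\le\Big(\int_\D(D\t)^pK^q\,d\tau\Big)^{2/p}
 \Big(\int_\D K^\g\,d\tau\Big)^{1-2/p},\qquad \g=\frac{p-2q}{p-2}>1,
\]
and the last integral equals $1/(\g-1)$. In case (c), the mean of the subharmonic function $|\t'|^p$ over $\{|z|<1/2\}$ is at least $\d^p$.
\end{proof}

Let $w$ be normal and $1/2<p<\infty$. We speak of the \emph{regular case} when
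\[
 -1<b_w\le a_w<2p-2\quad(p\le1),\qquad
 p-2<b_w\le a_w<p-1\quad(p>1),
\]
and then we put $L=1$. In the \emph{limit case} the lower bound on $b_w$ is the same, $a_w$ equals $2p-2$ or $p-1$ respectively, and $w$ satisfies (*). We then put $L=\ell$.

\begin{thm}\label{main}
Let $w$ be normal, let $1/2<p<\infty$, and let $B$ be a Blaschke product with zeros $(z_n)$, listed with multiplicity.
\begin{enumerate}
\item[(i)] In the regular case and in the limit case,
\[
 \|B'\|_{p,w}^p\le C\sum_n(1-|z_n|)^{2-p}\,w(z_n)\,L(z_n).
\]
\item[(ii)] Let $(z_n)$ be uniformly discrete with constant $\d$. In the regular case, and in the limit case with $p\le2$,
\[
 \sum_n(1-|z_n|)^{2-p}\,w(z_n)\le C\int_\D|B'|^p\,w\,L\,dA .
\]
\item[(iii)] Let $(z_n)$ satisfy \eqref{carleson}. Then, with no restriction on $a_w$ and $b_w$,
\[
 \sum_n(1-|z_n|)^{2-p}\,w(z_n)\le C\,\|B'\|_{p,w}^p .
\]
\end{enumerate}
The constants depend only on $p$ and $w$, and in {\rm(ii)} and {\rm(iii)} also on $\d$.
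\end{thm}

\begin{proof}
Put $v(z)=(1-|z|)^{2-p}w(z)$ and $m=\min\{p,1\}$. The measure $|B'|^pw\,dA$ is comparable to $(DB)^pv\,d\tau$. The weight $v$ is normal, and its indices are those of $w$ increased by $2-p$. Thus the regular case reads $1-m<b_v\le a_v<m$, and the limit case reads $1-m<b_v\le a_v=m$ together with (*) for $v$.

(i) The product rule gives $DB\le\sum_nD\vp_{z_n}=\sum_nK(\cdot,z_n)$. Since $DB\le1$ and $m\le1$,
\[
 (DB)^p\le(DB)^m\le\sum_nK(\cdot,z_n)^m .
\]
Integrate against $v\,d\tau$ and apply Lemma~\ref{lem-kernel} with $q=m$.

(ii) In the regular case choose $q$ with $\max\{a_v,1-b_v\}<q<m$, and in the limit case let $q=m$. Lemma~\ref{lem-inner}\,(a) or (b) applies at every zero. Multiply by $v(z_n)$, add, and use Lemma~\ref{lem-kernel}:
\begin{equation}\label{lower}
\begin{split}
 c\sum_nv(z_n)&\le\int_\D DB(z)^p\sum_nK(z_n,z)^q\,v(z_n)\,d\tau(z)\\
 &\le C\int_\D(DB)^p\,v\,L\,d\tau .
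\end{split}
\end{equation}

(iii) Now $DB(z_n)=\prod_{k\ne n}\rho(z_k,z_n)\ge\d$, so Lemma~\ref{lem-inner}\,(c) applies with any $q$. For $q>\max\{a_v,1-b_v\}$ we obtain \eqref{lower} with $L=1$.
\end{proof}

Parts (i) and (iii) contain all the assertions of \cite[Theorem~2]{AV}, and part (ii) is the version for uniformly discrete zeros. One remark on the logarithm is needed, since \cite{AV} has $\log\frac1{1-|z|}$ in place of $\ell$. In (i) the two differ essentially only for zeros near the origin, and there $\ell$ is the correct choice, as $B(z)=z$ shows. In the lower estimates either may be used. Indeed, the integral means of $|B'|^p$ increase, so the contribution of $\{|z|<1/2\}$ is dominated by that of $\{1/2<|z|<3/4\}$.

The same two lemmas give the estimates for counting functions in \cite[Theorem~3]{AV}, except for the lower one in the limit case with $p>2$. We return to that case at the end of the paper.

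\begin{cor}\label{cor-inner}
Let $\t$ be a nonconstant inner function, $0<\varepsilon<1/2$, and $v(z)=(1-|z|)^{2-p}w(z)$. For $p$ and $w$ as in parts {\rm(i)} and {\rm(ii)} of Theorem~\ref{main}, respectively,
\begin{gather*}
 \|\t'\|_{p,w}^p\le\frac{C}{\varepsilon^2}\int_{|\z|<\varepsilon}\
 \sum_{\t(z)=\z}v(z)L(z)\,dA(\z),\\
 \int_{|\z|<\varepsilon}\ \sum_{\t(z)=\z}v(z)\,dA(\z)\le C\int_\D|\t'|^p\,w\,L\,dA .
\end{gather*}
\end{cor}

\begin{proof}
For the first estimate we argue as in \cite{AV}. By Frostman's theorem \cite[Chapter~II, Theorem~6.4]{G}, $\vp_\z\circ\t$ is a Blaschke product for almost every $\z$. Also $|\t'|\le3|(\vp_\z\circ\t)'|$ for $|\z|<1/2$. It remains to average part (i) over $|\z|<\varepsilon$.

By a change of variable, the left side of the second estimate equals $\int_{|\t|<\varepsilon}(D\t)^2v\,d\tau$, which is at most $\int_{|\t|\le1/2}v\,d\tau$. Now repeat \eqref{lower}, with the sum over the zeros replaced by the $\tau$-integral over $\{|\t|\le1/2\}$.
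\end{proof}

\section{Uniformly discrete zeros}\label{sec-discrete}

Two cases of the lower estimate in \cite[Theorem~2]{AV} fall under part (iii) of Theorem~\ref{main} but not under part (ii). One is the range $p>1$, $-1<b_w\le a_w<p-2$, which is printed in that statement, although the proof there concerns the regular case. The other is the limit case with $p>2$. We show that uniform discreteness suffices in the first and does not suffice in the second.

The first proof integrates along radii, as in \cite{PR}, but needs only one point on each radius.

\begin{prop}\label{prop-radial}
Let $p>1$ and let $w$ be normal with $a_w<p-1$. Then the estimate in Theorem~\ref{main}\,{\rm(iii)} holds whenever $(z_n)$ is uniformly discrete with constant $\d$.
\end{prop}

\begin{proof}
Since $|B|\le|\vp_{z_n}|$, the disjoint disks $\De_n$ lie in $E=\{|B|\le1/2\}$. Hence the sum is at most $C\int_Ew(z)(1-|z|)^{-p}dA$.

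Let $B$ have a unimodular radial limit at $\xi$, and suppose that the radius ending at $\xi$ meets $E$. Let $R\xi$ be the last point of $E$ on it. Then $\int_R^1|B'(r\xi)|\,dr\ge1/2$. By \eqref{normal} for $w$, with $a_w<a<p-1$,
\[
 \int_0^R\frac{w(r)\,dr}{(1-r)^p}\le C\,\frac{w(R)}{(1-R)^{p-1}},
 \qquad
 \Big(\int_R^1w^{-\frac1{p-1}}\,dr\Big)^{p-1}\le C\,\frac{(1-R)^{p-1}}{w(R)} .
\]
These two bounds and H\"older's inequality yield
\begin{align*}
 \int_0^1\chi_E(r\xi)\,\frac{w(r)\,dr}{(1-r)^p}
 &\le C\,\frac{w(R)}{(1-R)^{p-1}}\Big(\int_R^1|B'(r\xi)|\,dr\Big)^p\\
 &\le C\int_0^1|B'(r\xi)|^p\,w(r)\,dr .
\end{align*}
On radii that miss $E$ the left side vanishes. Integrate in $\xi$. On the right, $dr$ may then be replaced by $r\,dr$, because the integral means of $|B'|^p$ increase.
\end{proof}

The example below uses covering maps to produce inner functions with small Bloch seminorm. This idea comes from \cite{AAN}; see also \cite{St}.

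\begin{prop}\label{prop-example}
Let $p>2$, choose $\beta\in[0,1)$ with $p>4-2\beta$, and let $w(r)=(1-r)^{p-1}\ell(r)^{-\beta}$. There are Blaschke products $B_\eta$, $0<\eta<1/4$, which vanish at the origin, whose zeros are uniformly discrete with a constant independent of $\eta$, and for which
\[
 \lim_{\eta\to0}\int_\D|B_\eta'|^p\,w\,\ell\,dA=0 .
\]
\end{prop}

Here $a_w=b_w=p-1$ and (*) holds with any $\a\in(\beta,1)$, while the sum over the zeros is at least $w(0)=1$. So the restriction $p\le2$ in Theorem~\ref{main}\,(ii) is sharp.

\begin{proof}
Let $F$ be the finite set of points $\mu\in\eta(\Z+i\Z)$ with $0<|\mu|\le1-\eta$. Let $B=B_\eta$ be a universal covering map of $\D$ onto $\Omega=\D\setminus F$ with $B(0)=0$. Every radial limit of $B$ lies in $\partial\Omega$, and a point of $F$ can be the radial limit only on a null set. Thus $B$ is inner. A nontrivial singular inner function has radial limit $0$ at some point \cite[Chapter~II, Theorem~6.2]{G}. Hence $\vp_\z\circ B$ is a Blaschke product for each $\z\in\Omega$. In particular, $B$ is one, and
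\begin{equation}\label{product}
 \prod_{B(z)=\z}|z|=|\z|,\qquad \z\in\Omega .
\end{equation}

The domain $\Omega$ contains no disk of radius $3\eta$. By Bloch's theorem, the range of $B\circ\vp_z$ contains a disk of radius $c\,DB(z)$, so $DB\le C\eta$. Consequently, for an absolute constant $\d>0$, the function $B$ maps each disk $\{\rho(z,z_n)<\d\}$ into $\{|\z|<\eta\}$. The latter disk lies in $\Omega$ and is evenly covered, so $B$ is injective on the former. The zeros are therefore uniformly discrete with constant $\d$.

Write $B=\sum c_kz^k$, and let $\sigma$ be the hyperbolic density of $\Omega$, so that $\sigma(B)\,DB=1$. Parseval's identity, a change of variable, and \eqref{product} give
\begin{align*}
 M:=\int_\D|B'|^2(1-|z|)\,\ell\,dA
 &\le C\sum_{k\ge1}|c_k|^2\sum_{j=1}^k\frac1j
 =C\int_\D\frac{1-|B|^2}{1-|z|^2}\,dA\\
 &=C\int_\Omega(1-|\z|^2)\,\sigma(\z)^2\sum_{B(z)=\z}(1-|z|^2)\,dA(\z)\\
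 &\le C\int_\Omega(1-|\z|^2)\,\sigma(\z)^2\log\frac1{|\z|}\,dA(\z).
\end{align*}
For $\mu\in F$, the punctured disk $0<|\z-\mu|<\eta$ lies in $\Omega$, so on it
\[
 \sigma(\z)\le\frac1{2|\z-\mu|\log(\eta/|\z-\mu|)} .
\]
Each of the $O(\eta^{-2})$ disks $|\z-\mu|<\eta/2$ thus contributes at most $C\log(1/\eta)$ to the last integral. Outside these disks,
\[
 \sigma(\z)\le\frac1{\operatorname{dist}(\z,\partial\Omega)}\le\frac2\eta+\frac1{1-|\z|},
\]
which contributes at most $C\eta^{-2}$. Hence $M\le C\eta^{-2}\log(1/\eta)$.

Finally, $\int_\D|B'|^2(1-|z|)\,dA\le1$. From $DB\le C\eta$ and H\"older's inequality we get
\[
 \int_\D|B'|^p\,w\,\ell\,dA
 \le C\eta^{p-2}\int_\D|B'|^2(1-|z|)\,\ell^{1-\beta}\,dA
 \le C\eta^{p-2}M^{1-\beta},
\]
and this tends to $0$ because $p-2>2(1-\beta)$.
\end{proof}

For $p>4$ one may take $\beta=0$, and \eqref{product} gives $\sum_{B(z)=\z}(1-|z|)\ge1-|\z|$ for $\z\in\Omega$. The second estimate of Corollary~\ref{cor-inner} therefore fails in the limit case for these $p$. Thus the last inequality of \cite[Theorem~3]{AV} also needs a restriction on $p$; we do not determine the sharp one.

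\end{document}
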